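\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\bk}{\boldsymbol\kappa}
\newcommand{\bx}{\boldsymbol\xi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Hausdorff--Young inequalities for orthonormal systems]{Vector-valued Hausdorff--Young inequalities for general orthonormal systems}
\author{Claude}
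\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Bourgain, every Banach space of nontrivial type satisfies a nontrivial Hausdorff--Young inequality for the trigonometric system. We show that this fails for general uniformly bounded orthonormal systems, which answers a question going back to Garc\'ia-Cuerva, Kazarian, Kolyada and Torrea. The counterexample can be a UMD space of Fourier type $4/3$, and $4/3$ is optimal. We also find the sharp substitute. Let $X$ have type $p$ and cotype $q$, with $\sigma=1/p'+1/q\le 1/2$. Then the rearranged coefficients of an $X$-valued $L^2$-function in any orthonormal system are $O((\log n)^{-\sigma})$, and the $n$-dimensional subspaces of $X$ have Euclidean distance $O(\sqrt n(\log n)^{-\sigma})$. Both orders are attained. Applications to the inequalities of Pitt and Zygmund are given.
\end{abstract}

\maketitle
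\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Phi=(\varphi_k)_{k\ge1}$ be an orthonormal system on a probability space $(S,\mu)$, and put $c_k(f)=\int f\overline{\varphi_k}\,d\mu$. If $\Phi$ is uniformly bounded and $1\le r\le2$, then F.~Riesz's form of the Hausdorff--Young theorem gives
\begin{equation}\label{eq:Riesz}
\Big\|\sum_k\varphi_kx_k\Big\|_{L^{r'}}\le C\|(x_k)\|_{\ell^r}
\quad\text{and}\quad
\|(c_k(f))\|_{\ell^{r'}}\le C\|f\|_{L^r}.
\end{equation}
The inequalities of Paley, Pitt and Zygmund hold in the same generality (see \cite{St} for Pitt's inequality). The group structure of the circle thus plays no role in this part of the scalar theory.

Now let $x_k$ and $f$ take values in a Banach space $X$. Following \cite{GKKT}, $X$ has \emph{$\Phi$-type $r$} if the first estimate in \eqref{eq:Riesz} holds, and \emph{strong $\Phi$-cotype $r'$} if the second one holds. For the trigonometric system both amount to Peetre's \emph{Fourier type $r$} \cite{Pe}. Bourgain \cite{Bo82,Bo88} proved that nontrivial Rademacher type implies nontrivial Fourier type, and also nontrivial Walsh type.

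Does nontrivial type imply nontrivial $\Phi$-type for every uniformly bounded orthonormal system $\Phi$? Dom\'inguez and Veraar \cite[Section 1]{DV} record this as an open problem, with reference to \cite[Section 8.3]{GKKT}. At the end of \cite[Section 5]{DV} they also raise the question of how Pitt's inequality for general systems is related to Fourier type. Our first result answers the former question in the negative and determines how much Fourier type is needed.

\begin{theorem}\label{thm:A}
Let $p_0\in(1,2)$ and $r_0=\max\{1,\frac{2p_0}{4-p_0}\}$.
\begin{enumerate}[\upshape(i)]
\item If $X$ has Fourier type $p_0$, then $X$ has $\Phi$-type $r$ and strong $\Phi$-cotype $r'$ for every uniformly bounded orthonormal system $\Phi$ and every $1\le r<r_0$.
\item There is an orthonormal system $\Psi$ of $\{-1,1\}$-valued functions on $[0,1]$, independent of $p_0$, and a separable UMD space of Fourier type $p_0$ which has neither $\Psi$-type $r$ nor strong $\Psi$-cotype $r'$ for any $r\in(r_0,2]$.
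\end{enumerate}
\end{theorem}

Thus Fourier type $p_0$ guarantees a nontrivial inequality \eqref{eq:Riesz} for all uniformly bounded systems if and only if $p_0>4/3$. Part (i) follows from known methods; the exponent $2p_0/(4-p_0)$ occurs for the same reason in \cite[Corollary 6.4]{DV}. The new assertion is (ii). The system $\Psi$ is obtained by a random choice, and it can be enlarged to a complete uniformly bounded system (Remark \ref{rem:complete}). We do not decide the endpoint $r=r_0>1$.

Our second aim is to find the estimate that replaces \eqref{eq:Riesz}. For $p\in(1,2]$, $q\in[2,\infty)$ and $t\ge0$ put
\[
\sigma=\frac1{p'}+\frac1q,\qquad
\omega_\sigma(t)=
\begin{cases}
(\log(e+t))^{-\sigma},&\sigma\le\frac12,\\
(1+t)^{\frac12-\sigma},&\sigma>\frac12.
\end{cases}
\]
We write $(c_n^*(f))$ and $f^*$ for the nonincreasing rearrangements of $(\|c_k(f)\|)$ and $\|f(\cdot)\|$.

\begin{theorem}\label{thm:B}
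\begin{enumerate}[\upshape(i)]
\item Let $X$ have type $p$ and cotype $q$. For every orthonormal system, bounded or not,
\begin{equation}\label{eq:B1}
c_n^*(f)\le C\,\omega_\sigma(n)\|f\|_{L^2(S;X)}.
\end{equation}
If moreover $|\varphi_k|\le M$ for all $k$, then for $f\in L^1(S;X)$,
\begin{equation}\label{eq:B2}
c_n^*(f)\le CM\int_0^1\omega_\sigma(nt)f^*(t)\,dt.
\end{equation}
\item Let $p<2<q$. There are a superreflexive space $X_{p,q}$ of type $p$ and cotype $q$ and a constant $c>0$ with the following property. For every $n$, some $f$ in the unit ball of $L^\infty(0,1;X_{p,q})$ satisfies $c_n^*(f)\ge c\,\omega_\sigma(n)$ with respect to $\Psi$.
\end{enumerate}
\end{theorem}

The same method applies to the quantity $d_n(X)$, the supremum of the Banach--Mazur distances from subspaces of $X$ of dimension at most $n$ to Hilbert space. John's theorem gives $d_n(X)\le\sqrt n$. Type $p$ and cotype $q$ give $d_n(X)\le Cn^{1-\sigma}$ \cite{KRT,TJ89}, which is no improvement when $\sigma\le1/2$. In that range Milman and Wolfson \cite{MW} proved $d_n(X)=o(\sqrt n)$. Work of Kashin, Bourgain and Tomczak-Jaegermann shows further that a space at distance of order $\sqrt n$ contains $\ell^1_k$ with $k$ of order $\log n$ (see \cite{TJ89} and \cite[Theorem 55]{LS}). We obtain the exact rate.

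\begin{theorem}\label{thm:C}
If $X$ has type $p$ and cotype $q$, then $d_n(X)\le C\sqrt n\,\omega_\sigma(n)$. For $p<2<q$ the space $X_{p,q}$ satisfies the reverse inequality for all $n$.
\end{theorem}

In Theorems \ref{thm:B} and \ref{thm:C} the upper bounds for $\sigma>1/2$ rest on the standard argument of \cite{KRT}; see also \cite{dlS}. For $\sigma\le1/2$ we sample about $\log n$ rows and columns of a kernel so that the sampled block is correlated with a sign matrix of rank one. The type of $X$ acts on the columns and the type of $X^*$ on the rows, which is why the exponents $1/p'$ and $1/q$ add. The classical ingredients here are Riesz products and Maurey's empirical method.

The examples are twisted sums of $\ell^p_N$ and $\ell^q_N$, where the twist is a random sign matrix. Twisted sums were developed in \cite{ELP,KP}, their connection with real interpolation comes from \cite{JRW}, and real interpolation was used in \cite{PX} to construct spaces with prescribed type and cotype. The trigonometric system behaves better than $\Psi$ because its matrices factorize. This allows Fourier type to pass to a twisted sum with an arbitrarily small loss.

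The remaining sections have the following contents.
\begin{itemize}
\item Section \ref{sec:prel} collects facts on type, rearrangements and extensions.
\item Section \ref{sec:upper} proves the upper bounds in Theorems \ref{thm:B} and \ref{thm:C}.
\item Section \ref{sec:examples} constructs $\Psi$ and $X_{p,q}$ and proves the lower bounds.
\item Section \ref{sec:Fourier} proves Theorem \ref{thm:A}.
\item Section \ref{sec:PZ} treats the inequalities of Pitt and Zygmund.
\end{itemize}

\subsection*{Notation}
Banach spaces are complex, and $p'$ is the exponent conjugate to $p$. We put $[m]=\{1,\dots,m\}$ and $e(t)=e^{2\pi it}$. Constants $c,C>0$ may depend on the exponents and on the type and cotype constants involved, but never on dimensions. For a scalar operator $T:L^u\to L^v$, the norm of $T\otimes I_X$ between the corresponding Bochner spaces is denoted by $\|T\|_X$. Matrices act on $\ell^2$.

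\section{Preliminaries}\label{sec:prel}

\subsection{Type, cotype and UMD}
With independent random signs $\varepsilon_k$, type $p$ and cotype $q$ are the inequalities
\[
\Big\|\sum\varepsilon_kx_k\Big\|_{L^2}\le C\|(x_k)\|_{\ell^p}
\quad\text{and}\quad
\|(x_k)\|_{\ell^q}\le C\Big\|\sum\varepsilon_kx_k\Big\|_{L^2}.
\]
Gaussian variables give the same notions. Let $\phi_r(X)$ be the Fourier type $r$ constant on $\T$. Let $\beta(X)$ be the UMD constant, that is, the supremum of $\|T\|_X$ over the $\pm1$ martingale transforms $T$ on $L^2$. We use the following facts from \cite{HNVW1,HNVW2}.
\begin{itemize}
\item A space of type $p>1$ has finite cotype and is $K$-convex (Pisier). If it has cotype $q$, then its dual has type $q'$ and cotype $p'$.
\item If $X^*$ has type $q'$, then $X$ has cotype $q$.
\item Fourier type $p$ implies type $p$ and cotype $p'$. Also $\phi_r(\ell^s)=1$ for $r\le s\le r'$.
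\item Uniform bounds for the constants above pass to $\ell^2$-sums.
\item $\beta$ does not increase on subspaces and quotients, $\beta(\ell^s)$ is locally bounded for $s\in(1,\infty)$, and $\beta(\ell^1_N),\beta(\ell^\infty_N)\le C\log(eN)$.
\end{itemize}

\subsection{Rearrangement estimates}
\begin{lemma}\label{lem:rearr}
Let $\Phi$ be a uniformly bounded orthonormal system and let $\omega\ge0$ be nonincreasing. Suppose that
\begin{equation}\label{eq:restricted}
\sum_{k\in A}\|c_k(g)\|\le C_1D\,\omega(D),\qquad D=|A|\,\mu(E),
\end{equation}
for all finite sets $A$, measurable sets $E$, and functions $g$ with $\|g(\cdot)\|\le\one_E$. Then
\[
c_n^*(f)\le C_1\int_0^1\omega(nt)f^*(t)\,dt.
\]
If $\omega(t)=(1+t)^{-a}$ and $0<1/r'<a\le1/2$, then for $1\le v\le\infty$ we have the Lorentz norm estimate
\begin{equation}\label{eq:Lorentz}
\|(c_k(f))\|_{\ell^{r',v}}\le C\|f\|_{L^{r,v}}.
\end{equation}
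In particular, $X$ has strong $\Phi$-cotype $r'$.
\end{lemma}

\begin{proof}
Write $f=\int_0^\infty\one_{\{\|f\|>\tau\}}\frac{f}{\|f\|}\,d\tau$ and put $\mu_\tau=\mu(\|f\|>\tau)$. For $|A|=n$,
\[
\frac1n\sum_{k\in A}\|c_k(f)\|
\le C_1\int_0^\infty\mu_\tau\,\omega(n\mu_\tau)\,d\tau
\le C_1\int_0^\infty\!\!\int_0^{\mu_\tau}\omega(nt)\,dt\,d\tau .
\]
The last double integral equals $\int_0^1\omega(nt)f^*(t)\,dt$, which proves the first claim.

In the second situation put $k(x)=x^{1/r'}(1+x)^{-a}$. Then
\[
n^{1/r'}c_n^*(f)\le C_1\int_0^1k(nt)\,t^{1/r}f^*(t)\,\frac{dt}t.
\]
Both $\int k(nt)\frac{dt}t$ and $\sum_nk(nt)\frac1n$ are uniformly bounded, so Schur's test gives \eqref{eq:Lorentz}. Finally take $v=r$ and use $\ell^{r',r}\hookrightarrow\ell^{r'}$.
\end{proof}

\subsection{Extensions}
We call a finite-dimensional space $Z$ an \emph{$L$-extension of $A$ by $B$} if there is an exact sequence $0\to B\xrightarrow{\iota}Z\xrightarrow{Q}A\to0$ such that
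\[
L^{-1}\|b\|\le\|\iota b\|\le L\|b\|,\qquad\|Q\|\le L,
\]
and every $a\in A$ has a preimage of norm at most $L\|a\|$. Then $Z^*$ is an $L$-extension of $B^*$ by $A^*$. The next lemma is due to Kalton \cite{Ka}; we include a proof to have uniform constants.

\begin{lemma}\label{lem:Kalton}
Let $Z$ be an $L$-extension of $A$ by $B$, and let $1<p<2$. The type $p$ constant of $Z$ is bounded in terms of $L$, $p$, the type $p$ constant of $A$ and the type $2$ constant of $B$.
\end{lemma}

\begin{proof}
Let $\tau<\infty$ be the type $p$ constant of $Z$. Fix $m$, and let $\sum\|z_i\|^p\le1$. The terms with $\|z_i\|^p>1/m$ contribute at most $m$ to $\|\sum\varepsilon_iz_i\|$. Divide the other terms into at most $m+1$ groups, each with $\sum\|z_i\|^p\le2/m$, and let $\zeta_j$ be the Rademacher sum of the $j$th group.

Choose an odd right inverse $\Lambda$ of $Q$, not necessarily linear, with $\|\Lambda a\|\le L\|a\|$. The type of $A$ gives $\|\Lambda Q\zeta_j\|_{L^2}\le C$. The variables $\zeta_j-\Lambda Q\zeta_j$ are independent, symmetric and $\iota B$-valued, with $L^2$-norm at most $\tau(2/m)^{1/p}+C$. Applying the type $2$ of $B$ to them gives $\tau\le Cm+Cm^{1/2-1/p}\tau$. Now take $m$ large.
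\end{proof}

\begin{lemma}\label{lem:rescale}
Let $Z$ be an $L$-extension of $A$ by $B$ and let $\lambda\ge1$. Let $Z_\lambda$ be $Z$ with the norm
\[
\|z\|_\lambda=\min_{b\in B}\big(\lambda^{-1}\|b\|+\|z-\iota b\|\big).
\]
Then $\|z\|_\lambda\le\|z\|\le L\lambda\|z\|_\lambda$, and for every scalar operator $T:L^u\to L^v$ with $u<\infty$,
\[
\|T\|_{Z_\lambda}\le C_L\big(\|T\|_A+\|T\|_B+\lambda^{-1}\|T\|_Z\big).
\]
\end{lemma}

\begin{proof}
The first assertion is clear. Given $z$, choose $z'$ with $Qz'=Qz$ and $\|z'\|\le L\|Qz\|$. Then $z-z'=\iota b$ with $\|b\|\le L(\|z\|+\|z'\|)$, so
\[
\|z\|_\lambda\le C_L(\|Qz\|+\lambda^{-1}\|z\|).
\]
Write a simple function as $f=\iota g+f'$ with $\lambda^{-1}\|g\|+\|f'\|=\|f\|_\lambda$ pointwise. Then, pointwise,
\[
\|Tf\|_\lambda\le\lambda^{-1}\|Tg\|_B+C_L\big(\|TQf'\|_A+\lambda^{-1}\|Tf'\|_Z\big).
\]
Taking $L^v$-norms completes the proof.
\end{proof}

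\section{Upper bounds under type and cotype}\label{sec:upper}

Throughout this section $X$ has type $p$ and cotype $q$. All our upper bounds come from the following result.

\begin{theorem}\label{thm:HS}
Let $D\ge1$. If $T$ is an operator between $L^2$-spaces with $\|T\|\le1$ and Hilbert--Schmidt norm at most $\sqrt D$, then $\|T\|_X\le C\sqrt D\,\omega_\sigma(D)$.
\end{theorem}

The main work is in the next proposition.

\begin{proposition}\label{prop:kernel}
Let $S$ and $K$ be finite probability spaces and let $h:S\times K\to\R$ satisfy $\|h\|_{L^2}\le1$. Suppose that the integral operator with kernel $h$ has norm at most $\varepsilon\in(0,1]$ on $L^2$. If $x_k\in X$ and $y_s\in X^*$ have norm at most $1$, then
\[
\B=\iint h(s,k)\lb x_k,y_s\rb\,ds\,dk
\quad\text{satisfies}\quad
|\B|\le C(\log(e/\varepsilon))^{-\sigma}.
\]
\end{proposition}

\begin{proof}
\textsc{Step 1: Normalization.}
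Choose probability densities $t$ on $S$ and $t'$ on $K$ with
\[
t(s)\ge\tfrac12(1+\|h(s,\cdot)\|_2^2),\qquad t'(k)\ge\tfrac12(1+\|h(\cdot,k)\|_2^2).
\]
Replace the measures by $t\,ds$ and $t'\,dk$, and $h$ by $h/(2tt')$. This halves $\B$ and preserves the bound $\varepsilon$. Every row and column of $h$ now has $L^2$-norm at most $1$. The operator and its transpose are therefore contractions from $L^1$ to $L^2$. By interpolation they map $L^{4/3}$ to $L^2$ with norm at most $\delta=\sqrt\varepsilon$.

Adjoin uniform signs, writing $\xi=(s,\eta)\in S\times\{\pm1\}$ and $\kappa=(k,\theta)\in K\times\{\pm1\}$. The kernel $\tilde h(\xi,\kappa)=\eta\theta h(s,k)$ satisfies
\begin{equation}\label{eq:small}
\Big|\iint\tilde h(\xi,\kappa)f(\xi)g(\kappa)\,d\xi\,d\kappa\Big|
\le\delta\min\big\{\|f\|_{4/3}\|g\|_2,\ \|f\|_2\|g\|_{4/3}\big\}.
\end{equation}
Define
\[
w(s,k)=1+\tfrac12|h(s,k)|-\tfrac12\|h(s,\cdot)\|_1,\qquad\rho=w+\tfrac12\tilde h.
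\]
Then $\int w\,dk=1$, $|h|\le2w$ and $\rho\le2w$. Both $w$ and $\rho$ lie between $\frac12$ and $1+|h|$, so their rows have $L^2$-norm at most $2$.

\smallskip
\textsc{Step 2: Riesz products.}
Fix $m\ge2$. Let $\bk=(\kappa_1,\dots,\kappa_m)$, and let $\bk^j$ be $\bk$ without its $j$th entry. For $I\subseteq[m]$ put
\[
R_I(\xi)=\prod_{l\in I}\rho(\xi,\kappa_l)\prod_{l\in[m]\setminus I}w(s,k_l),
\]
and let $R_I^j$ be this product without its $j$th factor. Define functions of $\bk$ by
\[
U_I=\int R_I\,d\xi,\qquad V_{I,j}=\int w(s,k_j)^{4/3}R_I^j\,d\xi,\qquad U=U_\emptyset,\qquad V_j=V_{\emptyset,j}.
\]
The functions $U$ and $V_j$ do not depend on the signs $\theta_l$. Hence under the probability measure $d\P=U\,d\bk$ these signs are uniform and independent of $(k_1,\dots,k_m)$.

Telescoping gives
\begin{equation}\label{eq:tele}
R_I(\xi)-R_\emptyset(\xi)=\frac12\sum_{j\in I}\tilde h(\xi,\kappa_j)R^j_{I\cap[j-1]}(\xi).
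\end{equation}
The row bounds and the Cauchy--Schwarz inequality give, for all $J$ and $j$,
\begin{equation}\label{eq:rows}
\int\|R_J^j\|_{L^2(d\xi)}\,d\bk^j\le2^{m-1}.
\end{equation}
We claim that
\begin{equation}\label{eq:close}
\int|U_I-U|\,d\bk\le m2^m\delta,\qquad\int|V_{I,j}-V_j|\,d\bk\le m2^m\delta.
\end{equation}
The first bound follows from \eqref{eq:tele}, \eqref{eq:rows}, and \eqref{eq:small} with $|g|=1$. For the second, telescope $R_I^j-R_\emptyset^j$ in the same way. The function $f$ in \eqref{eq:small} is now $w(s,k_j)^{4/3}$ times $m-2$ factors $w$ or $\rho$. Since $16/9\le2$, the row bounds show that the average of $\|f\|_{4/3}$ is at most $2^{4/3}2^{m-2}\le2^m$.

Define the \emph{level} of $j\in[m]$ as the least integer $a\ge1$ with $V_j\le2^aU$, and let $I_a$ be the set of indices of level $a$. These depend only on $(k_1,\dots,k_m)$. Since $\E(V_j/U)=\iint w^{4/3}\le3$,
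\begin{equation}\label{eq:levels}
\P(j\text{ has level}\ge a)\le6\cdot2^{-a},\qquad\E|I_a|\le6m2^{-a}.
\end{equation}

\smallskip
\textsc{Step 3: The type of $X$.}
Since $\int w\,dk=1$,
\[
\B=\frac1m\sum_{l=1}^m\iint h(s,k_l)R_\emptyset^l(\xi)\lb x_{k_l},y_s\rb\,d\xi\,d\bk.
\]
By $|h|\le2w$ and \eqref{eq:levels}, the part where $l$ has level greater than $m$ is at most $6\cdot2^{-m}$. For $l\in I$, the average of $\theta_l\eta R_I$ over all the signs is $\frac12h(s,k_l)R^l_\emptyset$. The remaining part of $\B$ therefore equals $\frac2m\sum_{a\le m}\sum_{I\subseteq[m]}\B_{a,I}$, where
\[
\B_{a,I}=\int_{\{I_a=I\}}\Big\lb\sum_{l\in I}\theta_lx_{k_l},F_I\Big\rb U_I\,d\bk,
\qquad F_I=\frac1{U_I}\int\eta y_sR_I\,d\xi.
\]
Note that $\|F_I\|\le1$. Fix $a\le m$ and $I$, and set
\[
\Omega=\big\{\bk:\ I_a=I,\ |U_I-U|\le U/m,\ V_{I,j}\le V_j+U\text{ for all }j\in I\big\}.
\]
On $\{I_a=I\}\setminus\Omega$ we have $U_I\le(m+1)|U_I-U|+\sum_j|V_{I,j}-V_j|$, and \eqref{eq:close} applies. On $\Omega$ we use $U_I\le2U$, the Cauchy--Schwarz inequality and the type $p$ of $X$. This gives
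\begin{equation}\label{eq:first}
|\B_{a,I}|\le C|I|^{1/p}\,\P(I_a=I)^{1/2}\Big(\int_\Omega\|F_I\|^2U_I\,d\bk\Big)^{1/2}+3m^32^m\delta.
\end{equation}

\smallskip
\textsc{Step 4: The type of $X^*$.}
Put $n=\lceil m/a\rceil$. We prove that
\begin{equation}\label{eq:second}
\int_\Omega\|F_I\|^2U_I\,d\bk\le Cn^{-2/q}\,\P(I_a=I)+e\,m^216^m\delta.
\end{equation}
For $\bx=(\xi_1,\dots,\xi_n)$ let $Y(\bx)=\|\frac1n\sum_i\eta_iy_{s_i}\|^2\le1$. The vector $F_I$ is the mean of $\frac1n\sum_i\eta_iy_{s_i}$ when the $\xi_i$ are independent with density $R_I/U_I$. On $\Omega$ we have $U_I^{1-n}\le eU^{1-n}$. By Jensen's inequality, the left side of \eqref{eq:second} is at most $e$ times
\begin{equation}\label{eq:grid}
\int_\Omega U^{1-n}\int Y(\bx)\prod_{i=1}^nR_I(\xi_i)\,d\bx\,d\bk.
\end{equation}

Replace the factors $R_I(\xi_i)$ by $R_\emptyset(\xi_i)$ one at a time. After the last replacement the weight does not depend on the signs $\eta_i$. The type $q'$ of $X^*$ then bounds the integral by $Cn^{-2/q}\P(\Omega)$. By \eqref{eq:tele}, the total change in \eqref{eq:grid} is a sum of at most $m^2$ terms
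\[
\Delta=\frac12\int_\Omega U^{1-n}\int Y(\bx)\,\tilde h(\xi_i,\kappa_j)R_J^j(\xi_i)\prod_{i'\ne i}R_{J(i')}(\xi_{i'})\,d\bx\,d\bk,
\]
with $j\in I$, $J\subseteq I$ and $J(i')\in\{\emptyset,I\}$. It suffices to show that $|\Delta|\le16^m\delta$.

Write $R_{J(i')}(\xi_{i'})=u_{i'}P_{i'}$, where $u_{i'}$ is the $j$th factor and $P_{i'}=R^j_{J(i')}(\xi_{i'})$. Then $P_{i'}$ does not depend on $\kappa_j$. Freeze all variables except $\xi_i$ and $\kappa_j$, and apply \eqref{eq:small} to
\[
f=Y(\bx)R_J^j(\xi_i),\qquad g=\one_\Omega U^{1-n}\prod_{i'\ne i}u_{i'}.
\]
Here $f$ does not depend on $\kappa_j$, and $g$ does not depend on $\xi_i$. We obtain
\[
|\Delta|\le\delta\int\|R_J^j\|_{L^2(d\xi)}\,\Gamma\,d\bk^j,
\qquad
\Gamma=\int\|g\|_{L^{4/3}(d\kappa_j)}\prod_{i'\ne i}P_{i'}\,d\xi_{i'}.
\]
By H\"older's inequality and Fubini's theorem,
\[
\Gamma^{4/3}\le\int\one_\Omega\prod_{i'\ne i}\Big[U^{-4/3}\Big(\int P_{i'}\,d\xi_{i'}\Big)^{1/3}\int u_{i'}^{4/3}P_{i'}\,d\xi_{i'}\Big]d\kappa_j.
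\]
On $\Omega$ we have $\int P_{i'}\le2U_{J(i')}\le4U$, because $u_{i'}\ge\frac12$. Since $j$ has level $a$ there, we also have
\[
\int u_{i'}^{4/3}P_{i'}\le2^{4/3}V_{J(i'),j}\le2^{4/3}(2^a+1)U.
\]
Each bracket is thus at most $4(2^a+1)\le16^a$. As $a(n-1)\le m$, it follows that $\Gamma\le8^m$. Now \eqref{eq:rows} gives $|\Delta|\le16^m\delta$, and \eqref{eq:second} is proved.

\smallskip
\textsc{Step 5: Summation.}
Insert \eqref{eq:second} into \eqref{eq:first} and sum over the $m2^m$ pairs $(a,I)$. With an absolute constant $C_0>1$,
\[
|\B|\le\frac Cm\sum_{a\le m}\Big(\frac am\Big)^{1/q}\E|I_a|^{1/p}+6\cdot2^{-m}+CC_0^m\varepsilon^{1/4}.
\]
By \eqref{eq:levels}, the first term is at most $Cm^{-\sigma}\sum_aa^{1/q}2^{-a/p}\le Cm^{-\sigma}$. Take the largest $m$ with $C_0^m\le\varepsilon^{-1/8}$. If this $m$ is less than $2$, then $\varepsilon$ is bounded below and the trivial estimate $|\B|\le1$ suffices.
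\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HS}]
By testing against simple functions we may assume that $T=(t_{sk})$ is a finite matrix. By taking real and imaginary parts we may assume that it is real.

\textsc{Case 1:} $\sigma\le1/2$.
Let $x_k\in X$ and $y_s\in X^*$ be nonzero, with $\sum\|x_k\|^2=\sum\|y_s\|^2=1$. Use $\|x_k\|^2$ and $\|y_s\|^2$ as probability weights. The kernel $h(s,k)=t_{sk}/(\sqrt D\|x_k\|\|y_s\|)$ has $L^2$-norm at most $1$ and operator norm at most $D^{-1/2}$. Proposition \ref{prop:kernel}, applied to the normalized vectors, gives $|\sum t_{sk}\lb x_k,y_s\rb|\le C\sqrt D\,\omega_\sigma(D)$.

\textsc{Case 2:} $\sigma>1/2$.
By \cite{TJ79}, the $2$-summing norm of an operator of rank at most $m$ can be computed, up to a factor $2$, on $m$ vectors. Let $u:\ell^2_m\to X$ map the unit vectors to $x_1,\dots,x_m$. For orthonormal functions $\psi_j$ and standard Gaussian variables $\gamma_j$, this fact, H\"older's inequality and cotype $q$ give
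\[
\Big\|\sum_{j\le m}\psi_jx_j\Big\|_{L^2}\le\pi_2(u)\le Cm^{\frac12-\frac1q}\Big\|\sum_{j\le m}\gamma_jx_j\Big\|_{L^2}.
\]
The same holds in $X^*$, with $p'$ in place of $q$. By $K$-convexity it dualizes to
\[
\Big\|\sum_{j\le m}\gamma_jc_j(f)\Big\|_{L^2}\le Cm^{\frac12-\frac1{p'}}\|f\|_{L^2}
\]
for every orthonormal system. The singular value decomposition and the contraction principle now show that $\|T'\|_X\le Cm^{1-\sigma}\|T'\|$ whenever $T'$ has rank at most $m$.

Split the singular values of $T$ at the indices $2^j\lceil D\rceil$, $j\ge0$. The $j$th piece has rank at most $C2^jD$ and norm at most $C2^{-j/2}$. Summing gives $\|T\|_X\le CD^{1-\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(i)]
For $|A|=n$, apply Theorem \ref{thm:HS} with $D=n$ to $Tf=(c_k(f))_{k\in A}$. This gives \eqref{eq:B1}.

Now let $|\varphi_k|\le M$, and let $g$, $E$ and $D$ be as in \eqref{eq:restricted}. The restriction of $T$ to $L^2(E)$ has Hilbert--Schmidt norm at most $M\sqrt D$. For $D\ge1$ we get
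\[
\sum_{k\in A}\|c_k(g)\|\le|A|^{1/2}\cdot CM\sqrt D\,\omega_\sigma(D)\cdot\mu(E)^{1/2}=CMD\,\omega_\sigma(D).
\]
For $D<1$ the trivial bound $MD$ suffices. Lemma \ref{lem:rearr} yields \eqref{eq:B2}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:C}]
Let $E\subseteq X$ have dimension at most $n$. By Kwapie\'n's criterion \cite[Theorem 2.4]{Pi}, its distance to Hilbert space is the supremum of $\|T\|_E$ over all contractions $T$ on the spaces $\ell^2_m$. Given $x\in E^m$, let $P$ be the orthogonal projection onto $\{(\lb x_k,x^*\rb)_k:x^*\in E^*\}$. Then $Tx=TPx$, and $TP$ is a contraction of rank at most $n$. Apply Theorem \ref{thm:HS} with $D=n$.
\end{proof}

\section{Random matrices and examples}\label{sec:examples}

\subsection{The system $\Psi$}
For a matrix $G$, let $\|G\|_{(m)}$ be the largest norm of an $m\times m$ submatrix.

\begin{lemma}\label{lem:matrix}
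There is an absolute constant $K_0$, a power of $2$, with the following property. For every $n$ and $N=K_0n$ there is $G\in\{-1,1\}^{N\times N}$ such that
\begin{equation}\label{eq:sub}
\|G\|_{(m)}\le C\sqrt{m\log(eN/m)},\qquad1\le m\le N,
\end{equation}
and $\big(\frac1N\sum_sG_{sk}G_{sl}\big)_{k,l\le n}=I+\Theta$ with $\|\Theta\|\le\frac12$.
\end{lemma}

\begin{proof}
Choose the entries independently and uniformly. For real unit vectors $a,y$, Hoeffding's inequality gives $\P(|\lb Ga,y\rb|>t)\le2e^{-t^2/2}$. The union of $\frac14$-nets of the unit spheres of all $m$-dimensional coordinate subspaces can be taken to have at most $(9eN/m)^m$ points. The norm $\|G\|_{(m)}$ is at most twice the maximum of $|\lb Ga,y\rb|$ over pairs of these points. A union bound proves \eqref{eq:sub} for all $m$ with probability at least $3/4$.

For a unit vector $a\in\R^n$, Bernstein's inequality gives $\P(|\lb\Theta a,a\rb|>\frac14)\le2e^{-cN}$. A $\frac14$-net of size $9^n$ gives $\|\Theta\|\le\frac12$ with probability at least $3/4$ when $K_0$ is large.
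\end{proof}

Fix such a matrix for each $n\in\{1,2,4,\dots\}$. We correct the error $\Theta$ using Krivine's device from the proof of Grothendieck's inequality \cite{Kr}. The matrix $\Theta$ is symmetric with zero diagonal. The operator norm is submultiplicative for the entrywise product, so
\[
\big\|(\sin(\tfrac\pi2\Theta_{kl}))_{k,l}\big\|\le\sinh(\pi/4)<1.
\]
There is therefore a centered Gaussian vector $\gamma$ with covariance $I-(\sin(\frac\pi2\Theta_{kl}))_{k,l}$. For $k\ne l$,
\[
\E(\operatorname{sgn}\gamma_k\operatorname{sgn}\gamma_l)=\tfrac2\pi\arcsin\E(\gamma_k\gamma_l)=-\Theta_{kl}.
\]
Let $\theta$ be a random sign, $s$ a uniform element of $[N]$, and $E_n$ an event of probability $\frac12$, with $\gamma,\theta,s,E_n$ independent. Define
\[
\psi_{n+k-1}=\theta\big(\one_{E_n}G_{sk}+\one_{E_n^c}\operatorname{sgn}\gamma_k\big),\qquad1\le k\le n.
\]
These functions are $\{-1,1\}$-valued, orthonormal and of mean zero. Taking the blocks for different $n$ independent, we obtain an orthonormal system $\Psi=(\psi_k)_{k\ge1}$. The underlying probability space is standard and atomless, and we identify it with $[0,1]$.

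\subsection{The spaces}
\begin{proposition}\label{prop:space}
Let $1<p<2<q<\infty$, let $N$ be a power of $2$, and let $G\in\{-1,1\}^{N\times N}$ satisfy \eqref{eq:sub}. There is an $L$-extension $Z=Z(G)$ of $\ell^p_N$ by $\ell^q_N$, with vectors $z_k\in Z$ and $z_s^*\in Z^*$ of norm at most $1$, such that
\begin{equation}\label{eq:pairing}
\lb z_k,z_s^*\rb=\delta G_{sk}\quad(s,k\in[N]),\qquad\delta\ge c\,\omega_\sigma(N).
\end{equation}
Moreover, $\beta(Z)\le C\log^2(eN)$. The constant $L$ is independent of $N$ and locally bounded in $(p,q)$.
\end{proposition}

\begin{proof}
The letters $m$ and $t$ range over $\{1,2,4,\dots,N\}$, and $(a_i^*)$ is the nonincreasing rearrangement of the moduli of $a\in\C^N$. For $\mu,\nu\in[1,\infty]$ and $\pi\in[1,\infty)$ we have the elementary inequalities
\begin{equation}\label{eq:elem}
(u+v)_t^*\le t^{-1/\mu}\|u\|_\mu+t^{-1/\nu}\|v\|_\nu,
\qquad
\|a\|_\pi^\pi\le\sum_tt(a_t^*)^\pi\le2\|a\|_\pi^\pi.
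\end{equation}

\textsc{Step 1: Splitting the matrix at each scale.}
Put $\Lambda=\max_mm^{\sigma-1}\|G\|_{(m)}\ge1$ and $H=G/\Lambda$. We claim that $\Lambda\le C/\omega_\sigma(N)$. If $\sigma\le\frac12$, use $\|G\|_{(m)}\le m$ for $m\le\log(eN)$ and \eqref{eq:sub} for larger $m$. If $\sigma>\frac12$, use \eqref{eq:sub} and the boundedness of $x^{\sigma-1/2}\sqrt{\log(e/x)}$ on $(0,1]$.

Set
\[
\alpha_m(a)=m^{\frac1p-1}\|a\|_1+m^{\frac1p-\frac12}\|a\|_2.
\]
Cut $a$ into blocks of $m$ coordinates, in decreasing order of modulus. The $\ell^2$-norms of the blocks sum to at most $\|a\|_2+m^{-1/2}\|a\|_1$. Doing the same for $y$, and using $\sigma-1=\frac1q-\frac1p$, we find
\[
|\lb Ha,y\rb|\le\alpha_m(a)\big(m^{\frac12-\frac1q}\|y\|_2+m^{-\frac1q}\|y\|_1\big).
\]
By the Hahn--Banach theorem, for each $a$ and $m$ there is a decomposition
\begin{equation}\label{eq:split}
Ha=u+v,\qquad m^{\frac1q-\frac12}\|u\|_2\le\alpha_m(a),\qquad m^{\frac1q}\|v\|_\infty\le\alpha_m(a).
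\end{equation}

\textsc{Step 2: The norm.}
On $\C^N\times\C^N$ define
\[
J_m(b,a)=\alpha_m(a)+m^{\frac1q-\frac12}\|b\|_2+m^{\frac1q}\|Ha-b\|_\infty
\]
and
\[
\|(b,a)\|=\inf\Big\{\|b_0\|_q+\Big(\sum_mJ_m(b_m,a_m)^p\Big)^{1/p}:\ (b,a)=(b_0,0)+\sum_m(b_m,a_m)\Big\}.
\]
Let $\iota b=(b,0)$ and $Q(b,a)=a$. Clearly $\|\iota b\|\le\|b\|_q$.

To lift $a$, let $a_m$ be its restriction to the coordinates ranked $m,\dots,2m-1$. Decompose $Ha_m=u_m+v_m$ by \eqref{eq:split}. Then $J_m(u_m,a_m)\le3\alpha_m(a_m)\le6m^{1/p}a_m^*$, where $a_m^*$ is the $m$th largest modulus of $a$. By \eqref{eq:elem}, the vector $(\sum_mu_m,a)$ has norm at most $12\|a\|_p$.

\textsc{Step 3: Lower bounds for the norm.}
Fix a representation of $(b,a)$ as above and abbreviate $J_m=J_m(b_m,a_m)$. Put
\[
\tilde J_t=\sum_m\min\Big\{\frac mt,\frac tm\Big\}^\vartheta J_m,
\qquad
\vartheta=\min\Big\{\frac1{p'},\ \frac1p-\frac12,\ \frac1q,\ \frac12-\frac1q\Big\}.
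\]
Young's inequality gives $\|\tilde J\|_p\le C_\vartheta\|J\|_p$. From the definition of $J_m$,
\begin{gather}
t^{\frac1p-1}\Big\|\sum_{m\le t}a_m\Big\|_1+t^{\frac1p-\frac12}\Big\|\sum_{m>t}a_m\Big\|_2\le\tilde J_t,\label{eq:Ja}\\
t^{\frac1q-\frac12}\Big\|\sum_{m\le t}b_m\Big\|_2+t^{\frac1q}\Big\|\sum_{m>t}(b_m-Ha_m)\Big\|_\infty\le\tilde J_t.\label{eq:Jb}
\end{gather}
By \eqref{eq:elem} and \eqref{eq:Ja}, $\|a\|_p\le\|\tilde J\|_p$. Hence $\|Q\|\le C_\vartheta$.

Now suppose that $a=0$. Then $a'=\sum_{m>t}a_m=-\sum_{m\le t}a_m$, so \eqref{eq:Ja} says that $\alpha_t(a')\le\tilde J_t$. Decompose $Ha'=u+v$ by \eqref{eq:split} at scale $t$. Then
\[
b-b_0=\Big(\sum_{m\le t}b_m+u\Big)+\Big(\sum_{m>t}(b_m-Ha_m)+v\Big).
\]
By \eqref{eq:elem} and \eqref{eq:Jb}, $t^{1/q}(b-b_0)_t^*\le3\tilde J_t$. Since $p<q$,
\[
\|b\|_q\le\|b_0\|_q+3\|\tilde J\|_q\le\|b_0\|_q+3C_\vartheta\|J\|_p.
\]
Thus we have defined a norm, and the resulting space $Z$ is an $L$-extension with $L$ depending only on $\vartheta$.

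\textsc{Step 4: The pairing and the UMD constant.}
For the unit vectors $e_k$ we have $\|(0,e_k)\|\le J_1(0,e_k)\le3$. The functional $(b,a)\mapsto(Ha-b)_s$ has bounded norm, because
\[
|(Ha-b)_s|\le\|b_0\|_q+\sum_mm^{-1/q}J_m.
\]
Its value at $(0,e_k)$ is $G_{sk}/\Lambda$. Normalizing gives \eqref{eq:pairing}.

Each space $(\C^{2N},J_m)$ embeds isometrically into $\ell^1_N\oplus_1\ell^2_N\oplus_1\ell^2_N\oplus_1\ell^\infty_N$, so its UMD constant is at most $C\log(eN)$. The space $Z$ is a quotient of a direct sum of $\ell^q_N$ and $1+\log_2N$ such spaces. That sum is $C\log(eN)$-isomorphic to the corresponding $\ell^2$-sum. Hence $\beta(Z)\le C\log^2(eN)$.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}
Let $G$ be the matrix defining the block of $\Psi$ of size $n$. Condition \eqref{eq:sub} also holds for the transpose $G^{\mathsf T}$, and with the same $\Lambda$. Put $Y_n=Z(G)\oplus_2Z(G^{\mathsf T})$. Denote the distinguished vectors of the second summand by $\tilde z_s$ and $\tilde z_k^*$, and set $f_n=\one_{E_n}\theta\tilde z_s$. Testing against $z_s^*$ and $\tilde z_k^*$ in \eqref{eq:pairing} gives
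\begin{equation}\label{eq:witness}
\Big\|\sum_{k=1}^n\psi_{n+k-1}z_k\Big\|_{L^1}\ge\frac{\delta n}2,
\qquad
\|f_n\|_{L^\infty}\le1,
\qquad
\min_{n\le k<2n}\|c_k(f_n)\|\ge\frac\delta2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B}(ii) and of the lower bound in Theorem \ref{thm:C}]
Let $X_{p,q}$ be the $\ell^2$-sum of the spaces $Y_n$, $n=1,2,4,\dots$. The spaces $\ell^q$ and $\ell^{p'}$ have type $2$. By Lemma \ref{lem:Kalton}, the spaces $Z$ have type $p$ and their duals have type $q'$, uniformly in $N$. Hence $X_{p,q}$ has type $p$ and cotype $q$.

It has a subspace isomorphic to an $\ell^2$-sum of spaces $\ell^q_N$, with quotient isomorphic to an $\ell^2$-sum of spaces $\ell^p_N$. Both are superreflexive, and so is $X_{p,q}$ by the three-space theorem of \cite{ELP}. The bound for $c_n^*$ follows from \eqref{eq:witness}, using a block of size between $n$ and $2n$.

Finally, $\|G\|\le C\sqrt N$ by \eqref{eq:sub}. If $d$ is the distance from $Z(G)$ to $\ell^2_{2N}$, then
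\[
\delta N^2=\sum_{s,k}G_{sk}\lb z_k,z_s^*\rb\le d\,\|G\|\,N.
\]
So $d_{2N}(X_{p,q})\ge c\sqrt N\,\omega_\sigma(N)$. The bound for all $n$ follows by monotonicity.
\end{proof}

\begin{remark}\label{rem:complete}
A standard device of Olevskii \cite{Ol} enlarges $\Psi$ to a complete system bounded by $4$, for which \eqref{eq:witness} remains valid. Adjoin a new variable in $[0,1]$, with Rademacher functions $r_j$. Bounded functions depending on finitely many blocks and binary digits are dense, and each is orthogonal to all but finitely many $\psi_k$ and $r_j$. So the orthogonal complement of all $\psi_k$ and $r_j$ has an orthonormal basis of bounded functions $u_i$.

Partition the $r_j$ into groups of sizes $2^{\nu_i}-1$, where $2^{\nu_i/2}\ge\|u_i\|_\infty$. Mix $u_i$ with the $i$th group by the orthogonal Haar matrix of order $2^{\nu_i}$, assigning the constant column to $u_i$. The resulting functions are bounded by $1+(1+\sqrt2)<4$.
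\end{remark}

\section{Connections to Fourier type}\label{sec:Fourier}

Let $\F_R=(e(uv/R))_{0\le u,v<R}$. Bourgain's proof \cite{Bo88} passes from estimates on finite cyclic groups to Fourier type. We need such a passage with an arbitrarily small loss in the exponent.

\begin{lemma}\label{lem:DFT}
Let $1<r<r_1\le2$ and let $R_0\ge2$ be an integer. If $\|\F_R\|_X\le C_1R^{1/r_1}$ whenever $R$ is a power of $R_0$, then $\phi_r(X)$ is bounded in terms of $C_1$, $R_0$, $r$ and $r_1$.
\end{lemma}

\begin{proof}
Let $N$ be prime, $A,E\subseteq\Z_N$ and $D=|A||E|/N\ge1$. Let $g:\Z_N\to X$ and $y:\Z_N\to X^*$ satisfy $\|g_b\|\le\one_E(b)$ and $\|y_a\|\le\one_A(a)$. For each integer $R\ge D$ we claim that
\begin{equation}\label{eq:sample}
\Sigma=\frac1N\sum_{a,b}e(ab/N)\lb g_b,y_a\rb
\quad\text{satisfies}\quad
|\Sigma|\le2e^{4\pi}\|\F_R\|_X.
\end{equation}

Choose $a_0,b_0\in\Z_N$ and $\lambda\in\Z_N\setminus\{0\}$ independently and uniformly. Put $a_i=a_0+\lambda i$ for $0\le i<|E|$ and $b_j=b_0+\lambda^{-1}j$ for $0\le j<|A|$. Each pair $(a_i,b_j)$ is uniformly distributed, and $a_ib_j-ij$ is a function of $i$ plus a function of $j$. Hence
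\[
D\,\Sigma=\E\sum_{i,j}e(ij/N)\lb g_j',y_i'\rb,\qquad\|g_j'\|\le\one_E(b_j),\quad\|y_i'\|\le\one_A(a_i).
\]
The numbers $s_i=i|A|/N$ and $t_j=jR/|A|$ lie in $[0,R)$, and $ij/N=s_it_j/R$. Write $s_i=u_i+\alpha_i$ and $t_j=v_j+\beta_j$ for their integer and fractional parts. Then
\[
e(ij/N)=e(u_iv_j/R)\,e(\alpha_iv_j/R)\,e(\beta_js_i/R).
\]
Expand the last two factors in power series. Each term is a product of a function of $i$ and a function of $j$, both bounded by $1$, and the moduli of the coefficients sum to $e^{4\pi}$. Grouping equal integer parts gives
\[
D|\Sigma|\le e^{4\pi}\|\F_R\|_X\Big(\E\sum_un_u^2\Big)^{1/2}\Big(\E\sum_vm_v^2\Big)^{1/2},
\]
where $n_u=\#\{i:u_i=u,\ a_i\in A\}$ and $m_v=\#\{j:v_j=v,\ b_j\in E\}$.

For each $i$ there are at most $N/|A|$ other indices $i'$ with $u_{i'}=u_i$, and $\P(a_i,a_{i'}\in A)\le(|A|/N)^2$. Therefore $\E\sum n_u^2\le2D$. Since $|A|/R\le N/|E|$, the same argument gives $\E\sum m_v^2\le2D$. This proves \eqref{eq:sample}.

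Take a power $R\in[D,R_0D]$ of $R_0$. We obtain \eqref{eq:restricted} for the characters of $\Z_N$ with $\omega(t)=(1+t)^{-1/r_1'}$; the case $D<1$ is trivial. Lemma \ref{lem:rearr} gives the Hausdorff--Young inequality with exponent $r$ on $\Z_N$, uniformly in $N$. Apply it to a trigonometric polynomial restricted to the $N$th roots of unity, and let $N\to\infty$.
\end{proof}

\begin{proposition}\label{prop:three}
Let $1<r<p<2$. If $Z$ is an $L$-extension of $\ell^p_N$ by $\ell^{p'}_N$, then $\phi_r(Z)$ is bounded in terms of $L$, $p$ and $r$.
\end{proposition}

\begin{proof}
We have $\|\F_R\|_Y\le R$ for every space $Y$, and $\|\F_R\|_{\ell^2}=R^{1/2}$. Interpolation gives $\|\F_R\|_Y\le R^{1/p}$ for $Y=\ell^p_N$ and $Y=\ell^{p'}_N$. Fix $r_1\in(r,p)$. Lemma \ref{lem:rescale} with $\lambda=R_0$ gives
\[
\|\F_{R_0}\|_{Z_\lambda}\le C_L(2R_0^{1/p}+1)\le R_0^{1/r_1}
\]
for a sufficiently large $R_0=R_0(L,p,r_1)$.

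The Cooley--Tukey factorization writes $\F_{RR'}$ as a product of $\F_R\otimes I$, $I\otimes\F_{R'}$, permutation matrices and a unimodular diagonal matrix. Thus $\|\F_R\|_{Z_\lambda}$ is submultiplicative in $R$. It follows that $\|\F_R\|_Z\le LR_0R^{1/r_1}$ for all powers $R$ of $R_0$, and Lemma \ref{lem:DFT} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(i): There is nothing to prove unless $p_0>4/3$. Then $X$ and $X^*$ have type $p_0$ and cotype $p_0'$, and $\sigma-\frac12=\frac2{p_0'}-\frac12=\frac1{r_0'}>0$. In the proof of Theorem \ref{thm:B}(i) we verified \eqref{eq:restricted} with $\omega=\omega_\sigma$. So Lemma \ref{lem:rearr} gives strong $\Phi$-cotype $r'$ for $r<r_0$. The same conclusion for $X^*$ and the conjugate system gives $\Phi$-type $r$ by duality.

(ii): Choose $p_j\in(p_0,2)$ decreasing to $p_0$. Apply Proposition \ref{prop:space} with $(p,q)=(p_j,p_j')$ to the two matrices $G$ and $G^{\mathsf T}$ belonging to a block of size $n$. The constants $L$ are bounded uniformly in $j$ and $n$. By Proposition \ref{prop:three}, both spaces satisfy $\phi_{p_0}(Z)\le C_j$ with $C_j$ independent of $n$.

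Replace each $Z$ by $Z_\lambda$ with $\lambda=\max\{C_j,\beta(Z(G)),\beta(Z(G^{\mathsf T}))\}$. By Lemma \ref{lem:rescale}, the constants $\phi_{p_0}(Z_\lambda)$ and $\beta(Z_\lambda)$ are bounded uniformly in $j$ and $n$. After dividing the functionals by $L\lambda$, the relations \eqref{eq:pairing} and \eqref{eq:witness} remain valid with
\[
\delta\ge c_j\,\omega_{2/p_j'}(n)\log^{-2}(en).
\]
Since $\max\{0,\frac2{p_j'}-\frac12\}\to\frac1{r_0'}$, we can choose block sizes $n_j\to\infty$ for which the corresponding constants satisfy
\begin{equation}\label{eq:deltaj}
\delta_j\ge n_j^{-1/r_0'-o(1)}.
\end{equation}

Let $X$ be the $\ell^2$-sum of the chosen spaces. It is a separable UMD space of Fourier type $p_0$. By \eqref{eq:witness}, either $\Psi$-type $r$ or strong $\Psi$-cotype $r'$ would imply $\delta_j\le Cn_j^{-1/r'}$. For $r>r_0$ this contradicts \eqref{eq:deltaj}.
\end{proof}

\section{Inequalities of Pitt and Zygmund}\label{sec:PZ}

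\subsection{Pitt's inequality}
Let $1<u\le v<\infty$, $\beta\ge0$, $0\le\gamma<\frac1v$ and $\beta-\gamma=1-\frac1u-\frac1v$. For a system on $[0,1]$ consider
\begin{equation}\label{eq:Pitt}
\Big(\sum_{k\ge1}\|c_k(f)\|^vk^{-\gamma v}\Big)^{1/v}\le C\Big(\int_0^1\|f(t)\|^ut^{\beta u}\,dt\Big)^{1/u}.
\end{equation}
For the trigonometric system and spaces of Fourier type $p_0$, the critical value of $\frac1v-\gamma$ found in \cite{DV} is $\frac1{p_0'}$. For general systems it is smaller.

\begin{corollary}
Let $p_0\in(1,2)$. If $\frac1v-\gamma<\frac2{p_0'}-\frac12$, then \eqref{eq:Pitt} holds for every uniformly bounded orthonormal system and every space of Fourier type $p_0$. If $\frac1v-\gamma>\frac2{p_0'}-\frac12$, it fails for $\Psi$ and some UMD space of Fourier type $p_0$.
\end{corollary}

\begin{proof}
Define $r$ by $\frac1{r'}=\frac1v-\gamma$, so that $\frac1r=\frac1u+\beta$. By the Hardy--Littlewood rearrangement inequalities, the left side of \eqref{eq:Pitt} is at most $\|(c_k(f))\|_{\ell^{r',v}}$, and the integral expression on the right is at least $\|f\|_{L^{r,u}}$. The first claim follows from \eqref{eq:Lorentz} and $L^{r,u}\hookrightarrow L^{r,v}$.

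In the second case $r>r_0$. In the space of Theorem \ref{thm:A}(ii), the functions $f_{n_j}$ make the left side of \eqref{eq:Pitt} at least $c\,\delta_jn_j^{1/r'}$. This tends to infinity by \eqref{eq:deltaj}, while the right side stays bounded.
\end{proof}

\subsection{Zygmund's inequality}
For $b>-1$ put $W_b(t)=(1+|\log t|)^{b+1}$, and put $W_{-1}(t)=1+\log(1+|\log t|)$. Consider
\begin{equation}\label{eq:Zyg}
\sum_{n\ge1}\frac{(1+\log n)^b}n\,c_n^*(f)\le C\int_0^1W_b(t)f^*(t)\,dt.
\end{equation}
For the trigonometric system, each of these inequalities characterizes nontrivial type \cite[Theorem 7.1]{DV}.

\begin{corollary}
Let $1<p<2<q<\infty$ and $b\ge-1$. Then \eqref{eq:Zyg} holds for all uniformly bounded orthonormal systems and all spaces of type $p$ and cotype $q$ if and only if $\sigma>\frac12$ or $b+1<\sigma$.
\end{corollary}

In particular, the endpoint inequality $b=-1$ holds for all such systems in every space of nontrivial type. For each $b>-1$ the inequality fails in some superreflexive space.

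\begin{proof}
Assume $\sigma>\frac12$ or $b+1<\sigma$. By \eqref{eq:B2} it suffices to show that
\[
\sum_n\frac{(1+\log n)^b}n\,\omega_\sigma(nt)\le CW_b(t),\qquad0<t<1.
\]
The terms with $n\le t^{-2}$ contribute at most $CW_b(t)$. For the others $nt\ge\sqrt n$, and the series $\sum_n\frac1n(1+\log n)^b\omega_\sigma(\sqrt n)$ converges.

Conversely, let $\sigma\le\frac12$ and $b+1\ge\sigma$. In $X_{p,q}$ put $n_j=2^{2^j}$ and $f=\sum_jj^{-1}f_{n_j}$. The terms take values in different summands of an $\ell^2$-sum, so $f$ is bounded. By \eqref{eq:witness}, $c_n^*(f)\ge cj^{-1}2^{-j\sigma}$ for $n\le n_j$. The indices $n_{j-1}<n\le n_j$ therefore contribute at least $cj^{-1}2^{j(b+1-\sigma)}$ to the left side of \eqref{eq:Zyg}, which diverges.
\end{proof}

\begin{thebibliography}{HNVW2}

\bibitem[Bo82]{Bo82} J.~Bourgain, \emph{A Hausdorff--Young inequality for $B$-convex Banach spaces}, Pacific J. Math. 101 (1982), 255--262.

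\bibitem[Bo88]{Bo88} J.~Bourgain, \emph{Vector-valued Hausdorff--Young inequalities and applications}, in Geometric Aspects of Functional Analysis (1986/87), Lecture Notes in Math. 1317, Springer, 1988, 239--249.

\bibitem[DV]{DV} O.~Dom\'inguez and M.~Veraar, \emph{Extensions of the vector-valued Hausdorff--Young inequalities}, arXiv:1904.07930.

\bibitem[ELP]{ELP} P.~Enflo, J.~Lindenstrauss and G.~Pisier, \emph{On the ``three space problem''}, Math. Scand. 36 (1975), 199--210.

\bibitem[GKKT]{GKKT} J.~Garc\'ia-Cuerva, K.~S.~Kazarian, V.~I.~Kolyada and J.~L.~Torrea, \emph{Vector-valued Hausdorff--Young inequality and applications}, Russian Math. Surveys 53 (1998), 435--513.

\bibitem[HNVW1]{HNVW1} T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach Spaces, Vol.~I}, Springer, 2016.

\bibitem[HNVW2]{HNVW2} T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach Spaces, Vol.~II}, Springer, 2017.

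\bibitem[JRW]{JRW} B.~Jawerth, R.~Rochberg and G.~Weiss, \emph{Commutator and other second order estimates in real interpolation theory}, Ark. Mat. 24 (1986), 191--219.

\bibitem[Ka]{Ka} N.~J.~Kalton, \emph{Convexity, type and the three space problem}, Studia Math. 69 (1981), 247--287.

\bibitem[KP]{KP} N.~J.~Kalton and N.~T.~Peck, \emph{Twisted sums of sequence spaces and the three space problem}, Trans. Amer. Math. Soc. 255 (1979), 1--30.

\bibitem[KRT]{KRT} H.~K\"onig, J.~R.~Retherford and N.~Tomczak-Jaegermann, \emph{On the eigenvalues of $(p,2)$-summing operators and constants associated with normed spaces}, J. Funct. Anal. 37 (1980), 88--126.

\bibitem[Kr]{Kr} J.-L.~Krivine, \emph{Constantes de Grothendieck et fonctions de type positif sur les sph\`eres}, Adv. Math. 31 (1979), 16--30.

\bibitem[LS]{LS} M.~Lassak and S.~J.~Szarek, \emph{Banach--Mazur distance and related methods of comparing convex bodies}, arXiv:2611.21947.

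\bibitem[MW]{MW} V.~D.~Milman and H.~Wolfson, \emph{Minkowski spaces with extremal distance from the Euclidean space}, Israel J. Math. 29 (1978), 113--131.

\bibitem[Ol]{Ol} A.~M.~Olevskii, \emph{Fourier Series with Respect to General Orthogonal Systems}, Springer, 1975.

\bibitem[Pe]{Pe} J.~Peetre, \emph{Sur la transformation de Fourier des fonctions \`a valeurs vectorielles}, Rend. Sem. Mat. Univ. Padova 42 (1969), 15--26.

\bibitem[Pi]{Pi} G.~Pisier, \emph{Factorization of Linear Operators and Geometry of Banach Spaces}, CBMS Regional Conf. Ser. in Math. 60, Amer. Math. Soc., 1986.

\bibitem[PX]{PX} G.~Pisier and Q.~Xu, \emph{Random series in the real interpolation spaces between the spaces $v_p$}, in Geometrical Aspects of Functional Analysis (1985/86), Lecture Notes in Math. 1267, Springer, 1987, 185--209.

\bibitem[dlS]{dlS} M.~de la Salle, \emph{Towards strong Banach property (T) for $\mathrm{SL}(3,\R)$}, Israel J. Math. 211 (2016), 105--145.

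\bibitem[St]{St} E.~M.~Stein, \emph{Interpolation of linear operators}, Trans. Amer. Math. Soc. 83 (1956), 482--492.

\bibitem[TJ79]{TJ79} N.~Tomczak-Jaegermann, \emph{Computing $2$-summing norm with few vectors}, Ark. Mat. 17 (1979), 273--277.

\bibitem[TJ89]{TJ89} N.~Tomczak-Jaegermann, \emph{Banach--Mazur Distances and Finite-Dimensional Operator Ideals}, Longman, 1989.

\end{thebibliography}

\end{document}
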